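\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nz}[1]{\|#1\|_0}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Correct}{Correct}
\DeclareMathOperator{\Estimate}{Estimate}

\title{A Sparse Fast Hadamard Transform without Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Scheibler, Haghighatshoar and
Vetterli on computing the Walsh-Hadamard transform of a signal of length $N$
whose spectrum has $K=N^\alpha$ non-zero components at random positions. For
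every $0<\alpha<1$, an explicit deterministic algorithm reads at most
$3K\log_2(\frac NK)$ samples, performs $O(K\log_2(K)\log_2(\frac NK))$
operations, and succeeds with probability $1-O(1/K)$. The non-zero values are
arbitrary, and every failure is detected.

The spectrum is split once into small bins, almost all of which can be decoded
by solving a linear system. A majority vote then repairs the others. There is
no iteration to analyze, and the probabilistic part of the proof is a single
moment bound that holds for all $\alpha$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} Walsh-Hadamard transform (WHT) is the Fourier transform
on the binary cube, and is used throughout signal processing, coding and
learning theory. The fast Hadamard transform (FHT) computes it in
$O(N\log N)$ operations. When only $K\ll N$ spectral components are non-zero,
most of the signal need not even be read.

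Scheibler, Haghighatshoar and Vetterli \cite{SHV} obtained
$O(K\log\frac NK)$ samples and $O(K\log K\log\frac NK)$ operations for a random
support of size $K=N^\alpha$. Their decoder repeatedly peels isolated
components off a sparse graph. For $\alpha\le\frac13$ it is analyzed through
the differential equation method of \cite{Luby} and an expansion bound. For
larger $\alpha$ the analysis uses density evolution, a martingale argument from
\cite{Pawar} and a count of trapping sets. The collision test assumes that the
non-zero values have a continuous distribution. Li et al.\ \cite{SPRIGHT}
extended the peeling approach to noisy samples. A shorter analysis is that of
Amrollahi et al.\ \cite{AZKK}, who treat every support with $O(K\log N)$
samples by successive rounds of random hashing, in the manner of \cite{HIKP}.
Their guarantee is a constant success probability over the coins of the
algorithm, and it does not give the leading constant of \cite{SHV}. For
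approximately sparse spectra there are also deterministic \cite{CI} and
randomized \cite{CL} algorithms, with larger sample bounds.

In this paper, we prove the theorem of \cite{SHV} with a decoder that makes two
passes. Both use one elementary voting procedure, which is correct on every
sparse input but too expensive to apply to the whole spectrum. In the first
pass, the spectrum is split into bins holding about $\log\log N$ components
each. The procedure finds a few bits of every index in a bin, and a linear
system supplies the remaining bits. This works whenever certain $\pm1$ vectors
are linearly independent. In the second pass, bins are merged into groups and
the procedure removes the few errors in each group. It then only remains to
check that random $\pm1$ vectors are usually independent. No random graph,
induction over rounds, or distinction between sparsity regimes is needed.

The individual tools are known. The closest design is that of Ghazi et al.\
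\cite{Ghazi} for the two-dimensional DFT. They decode heavily loaded bins
algebraically, and they also finish an average-case algorithm with a worst-case
one. Our voting procedure is a binary version of the method of Iwen
\cite{Iwen}, with the Reed-Solomon hashes of Kautz and Singleton \cite{KS}.
Hashing by subsampling and reading index bits from shifts are used as in
\cite{SHV,CI}. Finding an index as a ratio of two sums comes from invertible
Bloom filters \cite{EG}, and the count of $\pm1$ vectors in a subspace is
usually credited to Odlyzko \cite{Odlyzko}. Our contribution is the way these
tools are combined. Each is proved below in the form that we need.

\vspace{.5mm}
{\bf Notations and Preliminaries:} Logarithms are to base $2$. The unit vectors
of $\F_2^d$ are $e_0,\dots,e_{d-1}$, and an index $j\in\F_2^d$ has the integer
value $\bar\jmath=\sum_i 2^ij_i$. A \emph{spectrum} is a real vector $F$
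indexed by $\F_2^d$. Its non-zero components are its \emph{terms}, and $\nz F$
is their number. Sparse spectra are stored as lists of terms. Real arithmetic,
comparisons, memory accesses and operations on words of $\log N$ bits have unit
cost. Binary search decides in $O(d)$ operations whether a real number equals
some $\bar\jmath$, and finds $j$ if so.

\section{Main Results}

\begin{theorem}\label{main}
Fix $0<\alpha<1$, and let $N=2^n$ and $K=N^\alpha$. There is a deterministic
algorithm which, given $N$, $K$ and access to a signal $x\in\R^N$ whose WHT $X$
has $K$ terms, has the following properties.
\begin{enumerate}
\item {\bf Sample complexity:} It reads at most $3K\log\frac NK$ samples of
$x$, at positions that depend only on $N$ and $K$.
\item {\bf Computational complexity:} Within $O(K\log K\log\frac NK)$
operations, it either returns $X$ or announces a failure. The implied constant
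is absolute.
\item {\bf Success probability:} If $S$ is a uniformly random set of $K$
indices, then with probability $1-O(1/K)$ the algorithm succeeds on every $X$
with support $S$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1 of \cite{SHV} allows $CK\log\frac NK$ samples and
$O(CK\log K\log\frac NK)$ operations, where
$C\le\max(\frac1\alpha,\frac1{1-\alpha})+1$. This bound on $C$ is never below
$3$, so that theorem follows with $C=3$ for all $\alpha$. We make no assumption
on the non-zero values, which may even depend on the support.
\end{remark}

\begin{remark}
The statement is asymptotic, and we assume throughout that $N$ exceeds a
threshold depending on $\alpha$. Below it, the algorithm may announce a failure
at once. The threshold that the proof gives is very large, so the algorithm is
not a practical replacement for that of \cite{SHV}.
\end{remark}

\section{Walsh-Hadamard Transform and its Properties}

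The \emph{signal} of a spectrum $F$ on $\F_2^d$ is the function
\[
 f(m)=\sum_{j\in\F_2^d}F_j\,(-1)^{\ip jm},\qquad m\in\F_2^d .
\]
With the normalization of \cite{SHV}, the signal of $X$ is $\sqrt N x$. The FHT
recovers $F$ from all the values of $f$ in $O(d2^d)$ operations. We use three
identities, which are verified in the Appendix.

\begin{property}[Splitting]\label{split}
For a prefix $u\in\F_2^b$, let $X^u$ be the spectrum on $\F_2^{n-b}$ given by
$X^u_j=X_{(u,j)}$, and let $f^u$ be its signal. For any $m\in\F_2^{n-b}$, one
FHT of the $2^b$ samples $x_{(a,m)}$, $a\in\F_2^b$, gives $f^u(m)$ for all $u$.
\end{property}

\begin{property}[Aliasing]\label{alias}
For a linear map $h:\F_2^d\to\F_2^g$, define the hashed spectrum $hF$ by
$(hF)_y=\sum_{j:\,h(j)=y}F_j$. Its signal is $a\mapsto f(h^Ta)$.
\end{property}

\begin{property}[Index weighting]\label{weight}
The spectrum $F'$ defined by $F'_j=\bar\jmath\,F_j$ has the signal
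\[
 f'(m)=\sum_{i=0}^{d-1}2^{i-1}\bigl(f(m)-f(m+e_i)\bigr).
\]
Thus one value of $f'$ costs $d+1$ samples of $f$.
\end{property}

\section{Hadamard Hashing Algorithms}

In this section, $F$ is an arbitrary spectrum on $\F_2^d$ with signal $f$. We
describe two deterministic procedures. The positions at which they sample $f$
depend only on their integer parameters, and their cost bounds hold on every
input.

\subsection{Correction by Majority Vote}

The first procedure finds the error in a guess $Y$ for $F$, provided that the
error is sparse.

\begin{proposition}[Correction]\label{correct}
Let $r,d\ge1$, $g=\lceil\log(2rd)\rceil$ and $t=2r\lceil d/g\rceil$. There is a
procedure $\Correct_r(f,Y)$ that returns $F-Y$ whenever $\nz{F-Y}\le r$. It
uses $O((rd)^4)$ samples and operations. In addition, for each term of $Y$, it
evaluates $t$ fixed linear hashes $\F_2^d\to\F_2^g$ and performs $O(t)$ other
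operations.
\end{proposition}

\begin{IEEEproof}
Let $q=2^g$ and $k=\lceil d/g\rceil$, so that $t=2rk\le q$. Identify $\F_2^g$
with the field $\F_q$. Pad an index $j$ with zeros and cut it into $k$ blocks
of $g$ bits, viewed as the coefficients of a polynomial over $\F_q$ of degree
less than $k$. For $t$ distinct points $\tau\in\F_q$, let $h_\tau(j)$ be the
value of this polynomial at $\tau$. Each $h_\tau$ is $\F_2$-linear, and two
distinct indices collide under fewer than $k$ of these hashes.

Put $R=F-Y$. The procedure has three steps.
\begin{enumerate}
\item For each $\tau$, compute $h_\tau F$ and $h_\tau F'$ by Properties
\ref{alias} and \ref{weight} and two FHTs of length $q$. Subtract the
contribution of each term of $Y$ to obtain $h_\tau R$ and $h_\tau R'$.
\item Call $j$ a candidate if $\bar\jmath=(h_\tau R')_y/(h_\tau R)_y$ for some
$\tau$ and $y$ with non-zero denominator.
\item Assign to each candidate $j$ a most frequent value among the $t$ numbers
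$(h_\tau R)_{h_\tau(j)}$. Assign zero to all other indices.
\end{enumerate}

Suppose that $\nz R\le r$. Any index $j$ collides with an element of
$\supp(R)\setminus\{j\}$ under fewer than $rk=t/2$ hashes. For each of the
other hashes, with $y=h_\tau(j)$,
\[
 (h_\tau R)_y=R_j,\qquad (h_\tau R')_y=\bar\jmath\,R_j .
\]
Hence every $j\in\supp(R)$ is a candidate, and every candidate $j$ receives the
value $R_j$.

For the cost, note that $t,d,g\le q<4rd$. Apart from the subtraction of $Y$,
step 1 takes $O(q^3)$ samples and operations. There are at most $q^2$ ratios in
step 2, and each is processed in $O(q^2)$ operations. Constructing $\F_q$ by
exhaustive search also fits within $O(q^4)$.
\end{IEEEproof}

\subsection{Estimation by a Linear System}

Fix $1\le w\le d$, and associate with an index $j$ the \emph{sign vector} of
its first $w$ bits,
\[
 \sigma(j)=\bigl((-1)^{j_0},\dots,(-1)^{j_{w-1}}\bigr)\in\R^w .
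\]

\begin{definition}
A spectrum $F$ is \emph{good} if the vectors $\sigma(j)$, $j\in\supp(F)$, are
distinct and linearly independent over $\R$. Otherwise it is \emph{bad}.
\end{definition}

Goodness depends only on the support. The second procedure decodes a good
spectrum, and returns too few terms on a bad one.

\begin{proposition}[Estimation]\label{estimate}
There is a procedure $\Estimate_w(f)$ that returns a spectrum $Y$ with
$\nz Y\le w$, such that $Y=F$ if $F$ is good and $\nz Y<\nz F$ if $F$ is bad.
It uses $wd+O(w^8)$ samples and $O(wd+w^8)$ operations.
\end{proposition}

\begin{IEEEproof}
Let $\pi:\F_2^d\to\F_2^w$ keep the first $w$ bits. By Property \ref{alias}, the
signal of $\pi F$ is $a\mapsto f(a,0)$. Apply $\Correct_w$ to this signal, in
dimension $w$ and with the guess $0$, and call the result $Z$. If $Z$ is good,
solve
\begin{equation}\label{system}
 \sum_{y\in\supp(Z)}c_y\,\sigma(y)=\bigl(f'(e_0),\dots,f'(e_{w-1})\bigr).
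\end{equation}
Form $Y$ by placing each term $Z_y$ at the index whose integer value is
$c_y/Z_y$. Return $Y=0$ instead if $Z$ is bad, if \eqref{system} has no
solution, or if the ratios do not specify distinct indices.

The call to $\Correct_w$ costs $O(w^8)$, the right side of \eqref{system} takes
$w(d+1)$ samples, and the rest takes $O(w^3+wd)$ operations. In all cases
$\nz Y\le\min(w,\nz Z)$.

If $\nz F>w$, then $F$ is bad and $\nz Y<\nz F$. So assume that $\nz F\le w$,
in which case $Z=\pi F$ by Proposition \ref{correct}. If two indices in
$\supp(F)$ share their first $w$ bits, then $\nz Y\le\nz Z<\nz F$. Otherwise
$Z$ has the same values and sign vectors as $F$. If these vectors are
dependent, then $Y=0$ while $F\ne0$. If they are independent, then
\eqref{system} has the unique solution $c_{\pi(j)}=\bar\jmath\,F_j$,
$j\in\supp(F)$, because its right side is $\sum_j\bar\jmath\,F_j\,\sigma(j)$.
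Hence $Y=F$.
\end{IEEEproof}

\section{Sparse Fast Hadamard Transform}

\subsection{Explanation of the Algorithm}

Let $\ell=\lceil10\log n\rceil$, and choose $B=2^b$ so that $\beta=K/B$
satisfies $4\ell\le\beta<8\ell$. Put $d=n-b$ and
\[
 w=\lceil2\beta\rceil,\qquad s=\lceil24\log K\rceil,\qquad r=(2w+1)s .
\]
For large $N$ we have $\ell\le b$ and $w\le d$.

We use Property \ref{split} with two prefix lengths. The spectra $X^u$,
$u\in\F_2^b$, are the \emph{bins}, and they hold $\beta$ terms on average. The
spectra $X^v$, $v\in\F_2^{b-\ell}$, are the \emph{groups}, and each consists of
$2^\ell\ge n^{10}$ bins. Other spectra on $\F_2^n$ are split in the same way.
Algorithm \ref{alg} estimates each bin, corrects each group, and checks the
result by counting its terms.

\begin{algorithm}
\caption{TwoPassFHT$(x,N,K)$}\label{alg}
\begin{algorithmic}[1]
\STATE $Y^u\gets\Estimate_w(f^u)$ for every bin $u$.
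\STATE $\hat X^v\gets Y^v+\Correct_r(f^v,Y^v)$ for every group $v$.
\STATE Return $\hat X$ if $\nz{\hat X}=K$ and $\nz{\hat X^v}\le\nz{Y^v}+s$ for
every group $v$. Otherwise announce a failure.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{sound}
Algorithm \ref{alg} never returns a spectrum other than $X$. It returns $X$ if,
in every group, the bad bins together contain at most $s$ terms.
\end{proposition}

\begin{IEEEproof}
Let $\Delta_u=\nz{X^u}-\nz{Y^u}$. By Proposition \ref{estimate}, a good bin has
$Y^u=X^u$. A bad bin has $\Delta_u\ge1$, and therefore
\[
 \nz{X^u-Y^u}\le\Delta_u+2\nz{Y^u}\le(2w+1)\Delta_u .
\]
Summing over a group gives $\nz{X^v-Y^v}\le(2w+1)\Delta_v$, where
$\Delta_v=\nz{X^v}-\nz{Y^v}$.

If $\Delta_v\le s$, then $\hat X^v=X^v$ by Proposition \ref{correct}, and the
group passes its test in line 3. If $\Delta_v>s$ and the group passes its test,
then $\nz{\hat X^v}<\nz{X^v}$. Since $\nz X=K$, line 3 accepts exactly when
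$\Delta_v\le s$ for all $v$, and then $\hat X=X$. Finally, $\Delta_v$ is at
most the number of terms in the bad bins of the group.
\end{IEEEproof}

\subsection{Complexity Analysis}

We now prove parts 1 and 2 of Theorem \ref{main}. The parameters satisfy
$w=O(\log n)$ and $Bw=(2+o(1))K$, and both $d$ and $d+\ell$ equal
$(1+o(1))\log\frac NK$. In particular, $w^8=o(d)$ and $(r(d+\ell))^4=O(n^9)$.

{\bf Sample Complexity:} All bins are sampled at the same positions, and by
Property \ref{split} each position costs $B$ samples of $x$. Line 1 therefore
reads
\[
 B\bigl(wd+O(w^8)\bigr)=(2+o(1))\,K\log\tfrac NK
\]
samples. Likewise, line 2 reads $2^{b-\ell}\,O(n^9)=o(K)$ samples. The total is
below $3K\log\frac NK$ for large $N$.

{\bf Computational Complexity:} The FHTs of Property \ref{split} cost
$O(\log K)$ per sample, which is $O(K\log K\log\frac NK)$ in all. The calls to
$\Estimate_w$ cost $O(K\log\frac NK)$. Adding and counting the lists in lines 2
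and 3 costs $O(K\log K)$ by sorting.

Since $\nz Y\le K$, the calls to $\Correct_r$ cost $o(K)+O(Kt)$ operations and
hash evaluations. Here $r=O(\log n\log K)$ and $g=\Theta(\log n)$, so
\[
 t=2r\lceil(d+\ell)/g\rceil=O\bigl(\log K\log\tfrac NK\bigr).
\]
The hashes can be evaluated at constant cost each by table look-up. Cut an
index into $c=\lceil2/\alpha\rceil$ pieces of at most $\frac12\log K+1$ bits.
Take the hashes in batches of $c$, whose outputs fit in one word, and tabulate
each batch on each piece. By linearity, $c$ look-ups evaluate a batch. The
tables serve all groups and are built in $\sqrt K\,n^{O(1)}=o(K)$ operations.
Together with Proposition \ref{sound}, this proves part 2.

\section{Performance Analysis}

\subsection{Random Support Model}

It is convenient to let the support $S$ contain each index independently with
probability $K/N$, so that different bins are independent. Conditioning on
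$|S|=K$ gives the uniform model of Theorem \ref{main}. The binomial variable
$|S|$ has mean and mode $K$. By Markov's inequality, it takes one of the values
$0,\dots,2K-1$ with probability at least $\frac12$. Hence
\begin{equation}\label{condition}
 \Pr\{|S|=K\}\ge\frac1{4K}.
\end{equation}
The probabilities and expectations below refer to the independent model.

\subsection{Terms in Bad Bins}

\begin{proposition}\label{moment}
Let $\xi_u$ be the number of terms in bin $u$ if that bin is bad, and zero
otherwise. Then $\E[1.1^{\xi_u}]\le1+2^{-\ell}$.
\end{proposition}

\begin{IEEEproof}
The number $M$ of terms in the bin is binomial with mean $\beta$, so
$\E[z^M]\le e^{(z-1)\beta}$ for $z\ge1$. Given $M$, reveal their indices in
random order. Each is uniform among the indices not yet revealed.

The span of the first $i$ sign vectors contains at most $2^i$ vectors of
$\{\pm1\}^w$, since its elements are determined by some set of at most $i$
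coordinates. Thus at most a fraction $2^{i-w}$ of the indices of the bin have
their sign vector in this span. The revealed indices are among them, so
removing those does not increase the fraction. Summing over $i<M$ gives
\[
 \Pr\{\text{bin $u$ is bad}\mid M\}\le2^{M-w}.
\]
Using $w\ge2\beta$ and $e^{1.2}/4<2^{-1/4}$, we obtain
\[
 \E[1.1^{\xi_u}]-1\le2^{-w}\,\E[2.2^M]
 \le\Bigl(\frac{e^{1.2}}4\Bigr)^{\beta}\le2^{-\beta/4}.
\]
The claim follows from $\beta\ge4\ell$.
\end{IEEEproof}

\vspace{.5mm}
{\bf Proof of Part 3 of Theorem \ref{main}:}
Let $\xi$ be the sum of the $\xi_u$ over the $2^\ell$ bins of a group. By
independence, $\E[1.1^\xi]\le(1+2^{-\ell})^{2^\ell}\le e$. Since $1.1^8>2$,
Markov's inequality gives
\[
 \Pr\{\xi>s\}\le e\,2^{-s/8}\le e\,K^{-3}.
\]
There are at most $K$ groups. By the union bound and \eqref{condition}, a
uniformly random support of size $K$ has $\xi\le s$ in every group with
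probability at least $1-4e/K$. This event depends only on the support. When it
occurs, Proposition \ref{sound} shows that the algorithm returns $X$, whatever
the non-zero values are. \hfill$\blacksquare$

\begin{remark}
For any fixed $A\ge1$, taking $s=\lceil8(A+2)\log K\rceil$ lowers the failure
probability to $4eK^{-A}$. The sample bound is unchanged and the operation
count grows by a factor $O(A)$. This also gives the failure rate stated for
$\alpha\le\frac13$ in \cite[Remark 2]{SHV}.
\end{remark}

\section{Conclusion}

A randomly supported $K$-sparse WHT can be computed in two passes, from
$(2+o(1))K\log\frac NK$ fixed samples and in $O(K\log K\log\frac NK)$
operations. One argument covers all $0<\alpha<1$ and all non-zero values. The
randomness of the support is used only to bound the number of terms in bins
with dependent sign vectors. As in \cite{SHV}, the samples and the arithmetic
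are assumed exact, and robustness to noise is not addressed.

\begin{thebibliography}{13}

\bibitem{SHV}
R.~Scheibler, S.~Haghighatshoar, and M.~Vetterli, ``A fast Hadamard transform
for signals with sub-linear sparsity in the transform domain,''
arXiv:1310.1803, 2013.

\bibitem{Luby}
M.~Luby, M.~Mitzenmacher, M.~A. Shokrollahi, and D.~Spielman, ``Efficient
erasure correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~2,
pp.~569--584, 2001.

\bibitem{Pawar}
S.~Pawar and K.~Ramchandran, ``Computing a $k$-sparse $n$-length discrete
Fourier transform using at most $4k$ samples and $O(k\log k)$ complexity,'' in
\emph{Proc. IEEE ISIT}, 2013.

\bibitem{SPRIGHT}
X.~Li, J.~K. Bradley, S.~Pawar, and K.~Ramchandran, ``SPRIGHT: A fast and
robust framework for sparse Walsh-Hadamard transform,'' arXiv:1508.06336, 2015.

\bibitem{AZKK}
A.~Amrollahi, A.~Zandieh, M.~Kapralov, and A.~Krause, ``Efficiently learning
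Fourier sparse set functions,'' in \emph{Advances in Neural Information
Processing Systems 32}, 2019.

\bibitem{HIKP}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price, ``Nearly optimal sparse
Fourier transform,'' in \emph{Proc. ACM STOC}, 2012.

\bibitem{CI}
M.~Cheraghchi and P.~Indyk, ``Nearly optimal deterministic algorithm for sparse
Walsh-Hadamard transform,'' arXiv:1504.07648, 2015.

\bibitem{CL}
M.~Cheraghchi and J.~Lyu, ``A nonadaptive sparse Fourier transform in every
dimension,'' arXiv:2611.25334, 2026.

\bibitem{Ghazi}
B.~Ghazi, H.~Hassanieh, P.~Indyk, D.~Katabi, E.~Price, and L.~Shi,
``Sample-optimal average-case sparse Fourier transform in two dimensions,''
arXiv:1303.1209, 2013.

\bibitem{Iwen}
M.~A. Iwen, ``A deterministic sub-linear time sparse Fourier algorithm via
non-adaptive compressed sensing methods,'' arXiv:0708.1211, 2007.

\bibitem{KS}
W.~Kautz and R.~Singleton, ``Nonrandom binary superimposed codes,''
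\emph{IEEE Trans. Inf. Theory}, vol.~10, no.~4, pp.~363--377, 1964.

\bibitem{EG}
D.~Eppstein and M.~T. Goodrich, ``Straggler identification in round-trip data
streams via Newton's identities and invertible Bloom filters,''
arXiv:0704.3313, 2007.

\bibitem{Odlyzko}
A.~M. Odlyzko, ``On subspaces spanned by random selections of $\pm1$ vectors,''
\emph{J. Combin. Theory Ser. A}, vol.~47, pp.~124--133, 1988.

\end{thebibliography}

\appendix[Proof of the Properties of the WHT]

For Property \ref{split}, collecting indices with the same prefix gives
\[
 \sqrt N\,x_{(a,m)}=\sum_{u\in\F_2^b}f^u(m)\,(-1)^{\ip ua}.
\]
As a function of $a$, this is the signal of the spectrum $(f^u(m))_u$, which an
FHT recovers.

For Property \ref{alias}, the identity $\ip j{h^Ta}=\ip{h(j)}a$ gives
$f(h^Ta)=\sum_y(hF)_y(-1)^{\ip ya}$.

For Property \ref{weight}, we have
\[
 f(m)-f(m+e_i)=2\sum_{j:\,j_i=1}F_j\,(-1)^{\ip jm}.
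\]
Multiply by $2^{i-1}$ and sum over $i$. \hfill$\blacksquare$

\end{document}
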